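\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Fb}{\overline{F}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Mis}{Mis}

\title{Wisdom, Foolishness, and the Range Between:\\ Sharp Results for Noisy Matching Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the matching market of Peng and Garg, in which each college scores a student of true value $v$ as $v+X_c$, with independent noise $X_c\sim\DD$, and students have arbitrary preferences. Which students are matched when there are many small colleges? We show that match probabilities have a limit if and only if $\Pr[X>x+d]/\Pr[X>x]\to e^{-\lambda d}$ for some $\lambda\in[0,\infty]$. The market then admits the same students as a single college with Gumbel noise of scale $1/\lambda$. This gives necessary and sufficient conditions for noise to be fully attenuated ($\lambda=\infty$) or fully amplified ($\lambda=0$), and resolves the open intermediate case. For every noise distribution, we also determine the worst-case mass of wrongly matched students up to a constant factor. The limit law and the upper bound extend to finite markets, including one-to-one markets.
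\end{abstract}

\section{Introduction}
Colleges and employers choose among applicants whom they can assess only roughly. Each makes its own mistakes, and the market combines them into one outcome, in which some applicants are placed and others are not. How many of the individual mistakes survive?

\citet{PG24} posed this question for a continuum of students and $C$ colleges. A student has a true value $v$, college $c$ sees $v+X_c$ with $X_c$ drawn independently from $\DD$, and the outcome is a stable matching. They identified two behaviors as $C\to\infty$. If the variance of the largest of $m$ noise draws decays polynomially in $m$, only the best students are matched, so noise is \emph{attenuated}. If $\DD$ is long-tailed, all students have the same chance, so noise is \emph{amplified}. They left the remaining distributions as an open question. The gap is wide. As we will see, the first hypothesis forces $\DD$ to be bounded above, so neither result covers Gaussian, exponential, logistic or Gumbel noise.

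This article closes the gap. Let $s$ be the largest capacity of a single college. For arbitrary student preferences, we find the following.
\begin{enumerate}
\item For every $\DD$, the mass of wrongly matched students obeys an explicit bound, which is tight up to a constant factor for regular value distributions (Theorem~\ref{thm:att}). Under the hypotheses of Peng and Garg, this gives the optimal exponent. For uniform values and noise, it improves their $O(C^{-4/21})$ to $\Theta(C^{-1/2})$. For uniform values and Gaussian noise, the rate is $\Theta(1/\sqrt{\log C})$.
\item As $s\to0$, match probabilities converge if and only if the upper tail of $\DD$ has an exponential rate $\lambda\in[0,\infty]$ (Theorem~\ref{thm:class}). The limit is a step function if $\lambda=\infty$, and is $1-\exp(-Ae^{\lambda v})$ for a constant $A$ otherwise.
\item The upper bound and the limit law also hold with finitely many students, even if each college has one seat (Theorems~\ref{thm:finrate} and~\ref{thm:finlimit}).
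\end{enumerate}

These results share an explanation. A student with a real chance of remaining unmatched is a long shot at nearly every college. Her offers are therefore rare independent events, and what matters is their expected number. Raising her value by $d$ multiplies each small probability by about $e^{\lambda d}$, whatever the college's admission cutoff. So the expected number is proportional to $e^{\lambda v}$, and total capacity fixes the constant. Preferences move the individual cutoffs but cannot change this shape. They do affect the speed of convergence: a small tier of unpopular colleges decides the marginal cases with few independent evaluations.

Section~\ref{sec:related} reviews related work and Section~\ref{sec:model} sets up the model. Section~\ref{sec:results} states the main results and Section~\ref{sec:outline} outlines their proofs. Section~\ref{sec:finite} treats finite markets, and Section~\ref{sec:conclusion} concludes. Complete proofs are in the appendices.

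\section{Related Work}\label{sec:related}

\paragraph{Independent and shared evaluations.}
\citet{KR21} showed that firms can do better with independent evaluations than with a more accurate shared one. \citet{HR26} and \citet{KST26} examine the reach of this effect. \citet{PG23} proved attenuation for noise whose maximum concentrates, including Gaussian noise, in a continuum market with equal capacities and uniformly random student preferences. All cutoffs coincide in that market.

\paragraph{Random and large matching markets.}
We use the cutoff description of stable matchings due to \citet{AL16}. \citet{Lee16} and \citet{AC22} study large markets in which both sides have common and random private utility components, and bound how far stable payoffs can vary. \citet{Men15} derives a logit limit when both sides have taste shocks with Gumbel-type tails. \citet{GMM19} let one side be adversarial, as we do, but study the differences among an agent's stable partners. Exact Gumbel noise gives the popularity model of \citet{IM15}, in which deferred acceptance is a weighted form of the coupon-collector process of \citet{Wil72}. Our analysis of finite markets replaces that process by exponential thresholds, a device introduced for epidemics by \citet{Sel83}.

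\paragraph{Extreme values.}
The tail conditions that we use are classical. \citet{Gne43} showed that $\lambda=\infty$ is the condition for the centered maximum of independent draws to converge to a constant. The proof of the converse in Theorem~\ref{thm:class} adapts a standard argument with quantile functions \citep[Chapter~1]{dHF06}.

\paragraph{Comparison to \citet{PG24}.}
The model and the two extreme behaviors are theirs. So are two ideas that we reuse: a few colleges with low cutoffs can be set aside because they have few seats, and cutoffs diverge under long-tailed noise. They assume capacities below $\alpha/C$ and a $\gamma$-H\"older value distribution. When $\Var[X^{(m)}]=O(m^{-\beta})$, where $X^{(m)}$ is the maximum of $m$ draws, their Proposition~1 bounds the mass of wrongly matched students by $O(C^{-\kappa_0})$, with
\[
\kappa_0=\frac{2\beta\gamma}{3\beta\gamma+2\beta+5\gamma+6}.
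\]
We know of no later improvement. We show that the optimal exponent is $\beta\gamma/(\beta\gamma+2)$. They list the Gaussian as satisfying the variance condition, but it does not (Corollary~\ref{cor:rates}). Our Theorem~\ref{thm:class} establishes the conclusion they intended for it. It also contains their Theorems~1 and~2, needs no H\"older condition, and asks only that the largest capacity tend to zero.

\section{Model}\label{sec:model}

\subsection{Definitions}
There is a unit mass of students and a finite number $C$ of colleges. Student values have a distribution $\eta$ with no atoms and connected support. College $c$ has capacity $S_c>0$, and $\sum_cS_c=S\in(0,1)$. We fix $\eta$ and $S$, and define $v_S$ by $\eta((v_S,\infty))=S$. Each student ranks all colleges strictly and prefers any college to none. The joint distribution of values and rankings is arbitrary. College $c$ gives a student of value $v$ the score $v+X_c$, where the $X_c$ are i.i.d.\ from $\DD$ and independent of her value and ranking.

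Write $F(x)=\Pr[X\le x]$ for $X\sim\DD$, and put $\Fb=1-F$ and $\Lambda=-\log F\in[0,\infty]$. Then $\Fb\le\Lambda$, and $\Lambda/\Fb\to1$ as $\Fb\to0$. Let
\[
Q(d)=\sup_v\eta([v,v+d]),\qquad Q(\infty)=1.
\]
Since $\eta$ has no atoms, $Q$ is continuous and $Q(0)=0$. For lower bounds we will assume that $\eta$ is \emph{$\gamma$-regular}. This means that there are $L,\ell,d_0>0$ with $Q(d)\le Ld^\gamma$ for all $d$, and
\[
\min\{\eta((v_S-d,v_S)),\ \eta((v_S,v_S+d))\}\ge\ell d^\gamma\qquad\text{for }d\le d_0.
\]
A bounded density that is bounded away from zero near $v_S$ is $1$-regular. For $\gamma<1$, an example is a density proportional to $|v-v_S|^{\gamma-1}$ on an interval.

We describe the noise by two quantities. First, $\DD$ has \emph{tail rate} $\lambda\in[0,\infty]$ if
\begin{equation}\label{eq:rate}
\lim_{x\to\infty}\frac{\Fb(x+d)}{\Fb(x)}=e^{-\lambda d}\qquad\text{for all }d>0,
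\end{equation}
with $0/0=0$. Thus distributions that are bounded above have tail rate $\infty$, and tail rate $0$ is the same as being long-tailed. Second, for real $N\ge2$, the \emph{halving length} is
\[
\omega(N)=\inf\bigl\{d>0:\ \Fb(x+d)\le\tfrac12\Fb(x)\text{ whenever }\Fb(x)\le 1/N\bigr\}\in[0,\infty].
\]
It measures the spread of the top $1/N$ of the noise, and is defined for every $\DD$.

\subsection{Cutoff Characterization of Stable Matching}
Given cutoffs $P_1,\dots,P_C\in\RR$, a student \emph{can afford} college $c$ if $v+X_c>P_c$. She demands her favorite affordable college, if there is one. The cutoffs \emph{clear the market} if each college $c$ is demanded by mass exactly $S_c$. The stable matchings are the assignments of students to their demands at market-clearing cutoffs \citep[Lemma~1]{AL16}, and we take this as the definition.

Let $M_s(\DD)$ be the set of stable matchings of all economies with $\max_cS_c\le s$, with any number of colleges and any preferences. The economies of \citet{PG24} have $s=\alpha/C$, where necessarily $\alpha>S$.

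\subsection{Preliminaries}
A student is matched exactly when she can afford some college. So under a stable matching $\mu$, a student of value $v$ is matched with probability
\begin{equation}\label{eq:p}
p_\mu(v)=1-e^{-H(v)},\qquad H(v)=\sum_c\Lambda(P_c-v).
\end{equation}
Both functions are nondecreasing, and $\int p_\mu\,d\eta=S$. The \emph{error} of $\mu$ is the mass of wrongly matched students,
\[
\err(\mu)=\int_{v<v_S}p_\mu\,d\eta=\int_{v>v_S}(1-p_\mu)\,d\eta.
\]

If $d>\omega(N)$, $\Fb(x)\le1/N$ and $t\ge0$, then
\begin{equation}\label{eq:halve}
\Fb(x+t)\le2^{-\lfloor t/d\rfloor}\Fb(x)\qquad\text{and}\qquad\Lambda(x+t)\le2^{-\lfloor t/d\rfloor}\Lambda(x).
\end{equation}
The first inequality iterates the definition of $\omega$. The second follows because $u\mapsto-\log(1-u)$ is convex and vanishes at $0$.

Our examples have $C$ colleges of equal capacity $S/C$. In the \emph{symmetric economy}, rankings are uniformly random and independent of values. In the \emph{two-tier economy}, everyone ranks the same $m$ colleges last, and orders each tier uniformly at random. Both have a stable matching with one cutoff per tier. Indeed, scores have no atoms, so a tier's demand is continuous in its cutoff. We can therefore clear the top tier and then the bottom tier by the intermediate value theorem. A \emph{symmetric matching} is a stable matching of the symmetric economy with a common cutoff.

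\section{Main Results}\label{sec:results}
The first result bounds the error for every noise distribution.

\begin{theorem}[Attenuation]\label{thm:att}
Let $\DD$ be any distribution and let $s\in(0,1]$.
\begin{itemize}
\item[(i)] For all $\mu\in M_s(\DD)$ and $N\ge2$,
\[
\err(\mu)\le Ns+2Q(\omega(N)).
\]
\item[(ii)] If $\eta$ is $\gamma$-regular and $\DD$ is not a point mass, then
\[
\sup_{\mu\in M_s(\DD)}\err(\mu)=\Theta\Bigl(\inf_{N\ge2}\bigl\{Ns+\min(1,\omega(N))^\gamma\bigr\}\Bigr),
\]
with constants independent of $s$. Economies with equal capacities attain the lower bound.
\end{itemize}
\end{theorem}

The two terms in (i) are the capacity of $N$ colleges and the mass of students whom $N$ independent evaluations cannot tell apart. Balancing them gives optimal rates in the original model.

\begin{corollary}\label{cor:rates}
Suppose that $Q(d)=O(d^\gamma)$ and that there are $C$ colleges, each of capacity below $\alpha/C$.
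\begin{itemize}
\item[(i)] If $\Var[X^{(m)}]=O(m^{-\beta})$ with $\beta>0$, then $\DD$ is bounded above, and every stable matching has error $O(C^{-\beta\gamma/(\beta\gamma+2)})$.
\item[(ii)] If $\DD$ is Gaussian, every stable matching has error $O((\log C)^{-\gamma/2})$.
\end{itemize}
If $\eta$ is $\gamma$-regular, both orders are attained for all large $C$. In (i), this holds for each $\beta$ with $X=-U^{\beta/2}$, where $U$ is uniform on $[0,1]$.
\end{corollary}

The second result identifies all possible limits. Define
\[
p_\lambda(v)=1-\exp(-A_\lambda e^{\lambda v})\quad(0\le\lambda<\infty),\qquad p_\infty(v)=\mathbf 1\{v>v_S\},
\]
where $A_\lambda>0$ is the unique constant with $\int p_\lambda\,d\eta=S$. Note that $p_0\equiv S$.

\begin{theorem}[Classification]\label{thm:class}\leavevmode
\begin{itemize}
\item[(i)] If $\DD$ has tail rate $\lambda\in[0,\infty]$, then for every $v\in\RR$ (other than $v_S$ when $\lambda=\infty$),
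\[
\lim_{s\to0}\ \sup_{\mu\in M_s(\DD)}|p_\mu(v)-p_\lambda(v)|=0.
\]
\item[(ii)] Conversely, let $\mu_C$ be a symmetric matching with $C$ colleges. If $p_{\mu_C}(v)$ converges as $C\to\infty$ for $\eta$-almost every $v$, then $\DD$ has a tail rate.
\end{itemize}
\end{theorem}

Different values of $\lambda$ give curves that differ on a set of positive $\eta$-measure. Hence noise is fully attenuated if and only if $\lambda=\infty$, and fully amplified if and only if $\DD$ is long-tailed. Table~\ref{tab:ex} gives examples. Its last row shows that a light tail does not suffice for attenuation. For integer-valued noise that is unbounded above, $\Fb(x+\frac12)=\Fb(x)$ at every integer $x$, so the only possible tail rate is $0$.

\begin{table}[h]
\centering\small
\caption{The limit of $p_\mu(v)$ for some noise distributions.}\label{tab:ex}
\begin{tabular}{lll}
\toprule
Noise & Tail rate & Limit\\
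\midrule
bounded above, Gaussian & $\infty$ & $\mathbf 1\{v>v_S\}$\\
exponential, gamma, Gumbel, logistic, Laplace & $0<\lambda<\infty$ & $1-\exp(-A_\lambda e^{\lambda v})$\\
Pareto, lognormal & $0$ & $S$\\
geometric, Poisson & none & does not exist\\
\bottomrule
\end{tabular}
\end{table}

For $0<\lambda<\infty$, we have $p_\lambda(v)=\Pr[v+G/\lambda>P]$ for a standard Gumbel variable $G$ and a constant $P$. The whole market thus acts as one college whose noise has variance $\pi^2/(6\lambda^2)$. This is more than the variance $1/\lambda^2$ of exponential noise, and half the variance of logistic noise. In this sense, the intermediate regime includes moderate effects in both directions, as Peng and Garg suggested.

Amplification can also be quantified.

\begin{proposition}[Rate of amplification]\label{prop:amp}
Let $\eta$ have support $[a,b]$, let $\DD$ be unbounded above, and let $s<1-S$. For all $\mu\in M_s(\DD)$ and $v\in[a,b]$,
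\[
|p_\mu(v)-S|\le\frac1e\sup\Bigl\{\log\frac{\Lambda(x-(b-a))}{\Lambda(x)}:\ \Fb(x)\le\frac{s}{1-S}\Bigr\}.
\]
For Pareto noise of shape $k$, this is $O(s^{1/k})$, and symmetric matchings attain that order.
\end{proposition}

\section{Outline of Proofs}\label{sec:outline}
The proofs work with the function $H$ in \eqref{eq:p}. The upper bounds never compare the cutoffs of different colleges.

\paragraph{Theorem~\ref{thm:att} Proof Outline.}
Fix $v>v_S$. The students above $v$ cannot fill all seats, so a mass of at least $\eta((v_S,v])$ is matched from below $v$. Call a college \emph{easy} if a student of value $v$ can afford it with probability above $1/N$. There are at most $NH(v)$ easy colleges, with total capacity at most $NsH(v)$. At every other college, the chance of admission halves each time the value drops by about $\omega(N)$. These colleges therefore take a mass of at most $2Q(\omega(N))H(v)$ from below $v$. Comparing the two counts bounds $H(v)$ from below, and integrating $e^{-H}$ gives (i).

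For (ii), we compare the symmetric economy with a two-tier economy. If the first has small error, then the top tier of the second stops short of $v_S$. The students near $v_S$ are left to the $m$ bottom colleges, which cannot separate them more finely than the spread of $X^{(m)}$.

\paragraph{Theorem~\ref{thm:class} Proof Outline.}
The case $\lambda=\infty$ follows from Theorem~\ref{thm:att}. For finite $\lambda$, a student who can afford just one college must attend it. Since capacities are small, this forces every cutoff to be large. Each term of $H$ is then nearly proportional to $e^{\lambda v}$, and so is their sum. For the converse, convergence in symmetric economies makes the differences between high quantiles of $\DD$ converge. Their limit satisfies Cauchy's functional equation, which yields \eqref{eq:rate}.

\section{Extension: Finite Markets}\label{sec:finite}
With finitely many students, cutoffs are random and depend on the scores that are compared with them, so \eqref{eq:p} no longer applies. We show that the main conclusions survive.

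\subsection{Model and Definitions}
There are $n$ students with values $v_1\ge\dots\ge v_n$. Each has a fixed, arbitrary strict ranking of all colleges, and prefers any college to none. College $c$ has $q_c$ seats, with $1\le q_c\le q$ and $K=\sum_cq_c<n$. It finds all students acceptable and ranks them by $Y_{ic}=v_i+X_{ic}$, where the $X_{ic}$ are i.i.d.\ from $\DD$. Here we assume that $\DD$ has no atoms, so that almost surely there are no ties.

All stable matchings match the same set of students \citep{GS85}, and this set has size $K$. Let $\Mis$ be the number of unmatched students among $1,\dots,K$. Let $W(d)$ be the largest number of students whose values lie in an interval of the form $(a,a+d]$.

\subsection{Results}
\begin{theorem}[Attenuation in Finite Markets]\label{thm:finrate}
For all $N\ge2$ and $d>\omega(N)$,
\[
\EE[\Mis]\le Nq+2W(d).
\]
\end{theorem}

This is the bound of Theorem~\ref{thm:att}(i), with the same constants and no additional sampling error. For example, take a one-to-one market with $n\ge4$, $v_i=1-i/n$, and noise uniform on $[0,1]$. Then $\omega(N)=1/(2N)$, and $N=\sqrt n$ gives $\EE[\Mis]\le2\sqrt n+2$ for every profile of student preferences.

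\begin{theorem}[Limits in Finite Markets]\label{thm:finlimit}
Consider finite markets with $n\to\infty$, $K/n\to S$ and $q/n\to0$, in which the empirical distribution of values converges weakly to $\eta$. Let $\DD$ have tail rate $\lambda$. If $i=i(n)$ is a student with $v_i\to v\in\RR$ (where $v\ne v_S$ if $\lambda=\infty$), then
\[
\Pr[i\text{ is matched}]\to p_\lambda(v).
\]
\end{theorem}

Both proofs, in Appendix~\ref{app:finite}, rest on an exact substitute for \eqref{eq:p}. There are independent exponential variables $E_i$ such that student $i$ is matched if and only if $E_i\le H(v_i)$, where $H$ is now random.

\section{Conclusion}\label{sec:conclusion}
The wisdom and the foolishness of noisy markets are the endpoints of a one-parameter family of limits, and no other limit can hold for all economies. The tail of the noise selects the limit. Student preferences can slow convergence, and Theorem~\ref{thm:att} says by how much.

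Two questions remain. Our lower bounds are for the continuum model, and we have not determined the exact worst-case error when colleges have a bounded number of seats. Also, when $\DD$ has no tail rate, we show that there is no limit and find the order of the worst-case error, but we do not describe all subsequential limits.

\appendix

\section{Proof of Theorem~\ref{thm:att} (Attenuation)}

\subsection*{The upper bound}
If $\omega(N)=\infty$ there is nothing to prove. Otherwise fix $d>\omega(N)$ and put $\epsilon=Ns+2Q(d)$. We claim that
\begin{equation}\label{eq:key}
\eta((v_S,v])\le\epsilon H(v)\qquad\text{for all }v>v_S.
\end{equation}
We may assume $H(v)<\infty$. Let $B=\{c:\Fb(P_c-v)>1/N\}$. Since $\sum_c\Fb(P_c-v)\le H(v)$, we have $|B|\le NH(v)$. So the colleges in $B$ take a mass of at most $NsH(v)$.

By a union bound and \eqref{eq:halve}, a student of value $u\le v$ can afford a college outside $B$ with probability at most
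\[
\sum_{c\notin B}\Fb(P_c-u)\le2^{-\lfloor(v-u)/d\rfloor}H(v).
\]
Each interval $(v-(k+1)d,v-kd]$ has mass at most $Q(d)$. Summing over $k\ge0$, the colleges outside $B$ take a mass of at most $2Q(d)H(v)$ from the students of value at most $v$.

The total matched mass of value at most $v$ is thus at most $\epsilon H(v)$. It is also at least $S-\eta((v,\infty))=\eta((v_S,v])$, which proves \eqref{eq:key}.

Since $\eta$ has no atoms, the map $v\mapsto\eta((v_S,v])$ carries $\eta$ on $(v_S,\infty)$ to Lebesgue measure on $[0,S]$. Therefore
\[
\err(\mu)=\int_{v>v_S}e^{-H(v)}\,d\eta(v)\le\int_0^Se^{-r/\epsilon}\,dr\le\epsilon.
\]
Letting $d\downarrow\omega(N)$ proves (i). The upper bound in (ii) follows because $Q(d)\le\min(1,Ld^\gamma)$. \qed

\subsection*{The lower bound}
Say that $X^{(m)}$ is \emph{$(d,\kappa)$-spread} if, for some $x$,
\[
\Pr[X^{(m)}\le x]\ge\kappa\qquad\text{and}\qquad\Pr[X^{(m)}>x+d]\ge\kappa.
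\]
We first show that a long halving length gives spread, and then that spread gives error.

\begin{lemma}\label{lem:spread}
Suppose that $u=\Fb(x)\le1/2$ and $\Fb(x+d)>u/2$, where $d>0$. Then $X^{(m)}$ is $(d,1/8)$-spread for $m=\lceil1/u\rceil$. In particular, if $0<d<\omega(N)$, then $X^{(m)}$ is $(d,1/8)$-spread for some $m\ge N$.
\end{lemma}

\begin{proof}
The hypotheses imply $u>0$. We have $F(x)^m\ge(1-u)^{1/u}(1-u)\ge\frac14\cdot\frac12$, and $F(x+d)^m\le(1-u/2)^m\le e^{-1/2}<\frac78$. If $d<\omega(N)$, then by definition there is such an $x$ with $u\le1/N$.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $\eta$ be $\gamma$-regular. There is $c_0>0$, depending only on $\eta$ and $S$, with the following property. If $X^{(m)}$ is $(d,\kappa)$-spread and $C\ge2m$, then some economy with $C$ colleges of equal capacity has a stable matching with error at least $c_0\kappa\min\{m/C,\,d^\gamma\}$.
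\end{proposition}

\begin{proof}
Put
\[
\theta=\frac mC\le\frac12,\qquad\delta=\min\Bigl\{d,\ d_0,\ \Bigl(\frac{\theta S}{4L}\Bigr)^{1/\gamma}\Bigr\},\qquad a=\ell(\delta/3)^\gamma.
\]
Then $Q(\delta)\le\theta S/4$, and each of $I_-=(v_S-\delta/3,v_S)$ and $I_+=(v_S,v_S+\delta/3)$ has mass at least $a$. Also, $a$ is at least a constant times $\min\{\theta,d^\gamma\}$.

Take a symmetric matching with cutoff $T_0$, match probability $p^0$ and error $e_0$. If $e_0\ge\min\{S^2/32,\,a/2\}$, we are done. Assume otherwise. Consider the two-tier economy with $m$ bottom colleges, and let $T_1$ and $T_2$ be its top and bottom cutoffs.

\emph{Step 1: $T_1>T_0+\delta$.} Let $g(T)=\int(1-F(T-v)^{C-m})\,d\eta(v)$ be the demand for the top tier at cutoff $T$, so that $g(T_1)=(1-\theta)S$. Write $u(v)=1-p^0(v)=F(T_0-v)^C$. Since $u^{1-\theta}$ is convex in $\theta$,
\[
u^{1-\theta}-u\le2\theta(\sqrt u-u)\le2\theta\sqrt{u(1-u)}.
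\]
Splitting the integral at $v_S$ shows that $\int u(1-u)\,d\eta\le2e_0$. By Jensen's inequality,
\[
g(T_0)=S-\int(u^{1-\theta}-u)\,d\eta\ge S-2\theta\sqrt{2e_0}\ge S-\theta S/2.
\]
The difference $g(T_0)-g(T_0+\delta)$ is the probability that a student's best top-tier score lies in $(T_0,T_0+\delta]$. Conditioning on the noise bounds it by $Q(\delta)\le\theta S/4$. Hence $g(T_0+\delta)>(1-\theta)S=g(T_1)$, which proves the step.

\emph{Step 2: the top tier misses half of $I_+$.} By monotonicity, $p^0(v_S-\delta/3)\le e_0/\eta(I_-)<1/2$. By Step 1, a student with $v\in I_+$ can afford a top college with probability at most $p^0(v-\delta)<1/2$.

\emph{Step 3: the bottom tier errs on one side.} Let $x$ be as in the definition of spread. Suppose first that $T_2-v_S+\delta/3\le x+d$. Then every $v\in I_-$ has $T_2-v\le x+d$, and so can afford a bottom college with probability at least $\kappa$. The error is at least $\kappa a$.

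Otherwise, every $v\in I_+$ has $T_2-v>x+d-2\delta/3\ge x$. With probability at least $\kappa$, such a student can afford no bottom college. This event is independent of her top-tier scores, so by Step 2 she is unmatched with probability at least $\kappa/2$. The error is at least $\kappa a/2$.
\end{proof}

We now finish the proof of (ii). Let $r$ be the infimum in the statement.

Suppose first that $r\le4s$. Since $\DD$ is not a point mass, $X^{(1)}$ is $(d,\kappa)$-spread for some $d,\kappa>0$ depending only on $\DD$. Proposition~\ref{prop:lower} with $m=1$ and $C=\lceil2/s\rceil$ gives a matching in $M_s(\DD)$ with error at least a constant times $s$, which is at least $r/4$.

If $r>4s$, take $N=r/(2s)$. The definition of $r$ gives $\min(1,\omega(N))^\gamma\ge r/2$. So $r\le2$, and $d=(r/4)^{1/\gamma}<\omega(N)$. By Lemma~\ref{lem:spread}, $X^{(m)}$ is $(d,1/8)$-spread for some $m\ge N$. Let $C=\max\{2m,\lceil1/s\rceil\}$. Then $S/C\le s$ and $m/C\ge\min\{1/2,ms/2\}\ge r/4$. Proposition~\ref{prop:lower} gives error at least $c_0r/32$. \qed

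\subsection*{Proof of Corollary~\ref{cor:rates}}
(i) Let $Z,Z'$ be independent copies of $X^{(m)}$. If $X^{(m)}$ is $(d,1/8)$-spread, then $\Var[Z]=\frac12\EE[(Z-Z')^2]\ge d^2/64$. By Lemma~\ref{lem:spread},
\[
\omega(N)\le8\sup_{m\ge N}\sqrt{\Var[X^{(m)}]}=O(N^{-\beta/2}).
\]
Theorem~\ref{thm:att}(i) with $N=C^{2/(\beta\gamma+2)}$ gives the error bound. Next, choose a large $j_0$ and summable numbers $d_j>\omega(2^j)$ for $j\ge j_0$. Starting from a point where $\Fb\le2^{-j_0}$, each successive step $d_j$ at least halves $\Fb$. So $\Fb$ vanishes after a finite distance, and $\DD$ is bounded above.

For sharpness, let $X=-U^{\beta/2}$. Then $\Var[X^{(m)}]\le\EE[(\min_{j\le m}U_j)^\beta]=O(m^{-\beta})$, and $\Fb(-t)=t^{2/\beta}$ on $[0,1]$. Take
\[
m=\lceil C^{2/(\beta\gamma+2)}\rceil,\qquad x=-m^{-\beta/2},\qquad d=\bigl(1-(2/3)^{\beta/2}\bigr)m^{-\beta/2}.
\]
Then $\Fb(x)=1/m$ and $\Fb(x+d)=2/(3m)$, and $C\ge2m$ for large $C$. Both $m/C$ and $d^\gamma$ have order $C^{-\beta\gamma/(\beta\gamma+2)}$, so Lemma~\ref{lem:spread} and Proposition~\ref{prop:lower} give the claim.

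(ii) It suffices to treat the standard Gaussian, since scaling changes only constants. For $x>0$, its hazard rate $-(\log\Fb)'(x)$ lies between $x$ and $x+1/x$. The point $x_N$ with $\Fb(x_N)=1/N$ satisfies $x_N\sim\sqrt{2\log N}$. Hence $\omega(N)\le(\log2)/x_N$ for $N>2$, and $N=\sqrt C$ gives the upper bound. For the lower bound, take $m=\lfloor C/2\rfloor$, $x=x_m$ and $d=1/(2x)$. Then $\Fb(x+d)/\Fb(x)\ge\exp(-d(x+d+1/x))$, which tends to $e^{-1/2}>1/2$. Apply Lemma~\ref{lem:spread} and Proposition~\ref{prop:lower}. \qed

\section{Proof of Theorem~\ref{thm:class} (Classification)}

\subsection*{Part (i), $\lambda=\infty$}
We first check that $\omega(N)\to0$. Fix $d>0$. There is $x_0$ with $\Fb(x_0)>0$ such that $\Fb(x+d)\le\Fb(x)/2$ for all $x>x_0$. If $\DD$ is unbounded above, this follows from \eqref{eq:rate}. If its support has right endpoint $x^*<\infty$, take $x_0=x^*-d$. Once $1/N<\Fb(x_0)$, the condition $\Fb(x)\le1/N$ forces $x>x_0$, so $\omega(N)\le d$.

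By Theorem~\ref{thm:att}(i), $\sup_{\mu\in M_s(\DD)}\err(\mu)\to0$ as $s\to0$. Monotonicity of $p_\mu$ gives
\[
p_\mu(v)\le\frac{\err(\mu)}{\eta((v,v_S))}\quad(v<v_S),\qquad1-p_\mu(v)\le\frac{\err(\mu)}{\eta((v_S,v))}\quad(v>v_S).
\]
The denominators are positive because $v_S$ is interior to the support of $\eta$. \qed

\subsection*{Part (i), $\lambda<\infty$}
\begin{lemma}\label{lem:cutoffs}
If $\eta((w,\infty))=S+\delta$ with $\delta>0$, then every $\mu\in M_s(\DD)$ has $\Fb(P_c-w)\le s/\delta$ for all $c$.
\end{lemma}

\begin{proof}
A mass of at least $\delta$ above $w$ is unmatched, and students who can afford only $c$ attend $c$. Hence
\[
s\ge\int\Fb(P_c-v)\prod_{c'\ne c}F(P_{c'}-v)\,d\eta(v)\ge\Fb(P_c-w)\int_{v>w}e^{-H(v)}\,d\eta(v)\ge\delta\,\Fb(P_c-w).\qedhere
\]
\end{proof}

Take any sequence $\mu_k\in M_{s_k}(\DD)$ with $s_k\to0$, and let $H_k$ be the corresponding functions. Since $\lambda<\infty$, $\Fb$ is positive everywhere. So Lemma~\ref{lem:cutoffs} shows that the smallest cutoff tends to infinity. By \eqref{eq:rate} and $\Lambda\sim\Fb$,
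\begin{equation}\label{eq:ratio}
\Lambda(x-v)/\Lambda(x)\to e^{\lambda v}\qquad\text{as }x\to\infty.
\end{equation}
This convergence is uniform for $v$ in compact sets, because the functions are monotone in $v$ and the limit is continuous. Summing over colleges gives $H_k(v)/H_k(0)\to e^{\lambda v}$.

Along any subsequence on which $H_k(0)\to A\in[0,\infty]$, we therefore have $p_{\mu_k}(v)\to1-\exp(-Ae^{\lambda v})$ for all $v$. By dominated convergence, this limit integrates to $S$, so $A=A_\lambda$. Hence $p_{\mu_k}(v)\to p_\lambda(v)$. As the sequence was arbitrary, the convergence is uniform over $M_s(\DD)$. \qed

\subsection*{Part (ii)}
A distribution that is bounded above has tail rate $\infty$, so assume that $\Lambda>0$ everywhere. Let $T_C$ be the common cutoff of $\mu_C$. By hypothesis, $H_C(v)=C\Lambda(T_C-v)$ converges to some $H(v)\in[0,\infty]$ on a set $J$ of full measure. We may take $J$ inside the interior of the support of $\eta$, where it is dense. The limit $H$ is nondecreasing, and $\int e^{-H}d\eta=1-S$.

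\subsubsection*{Case 1: $H$ is constant on $J$}
The constant is $-\log(1-S)\in(0,\infty)$. Pick $v<v'$ in $J$ and put $d=v'-v$. Since $\Lambda(T_C-v)\to0$, we have $T_C\to\infty$. For large $x$, let $C=C(x)$ be the largest index with $T_C-v'\le x$. Then $C(x)\to\infty$ as $x\to\infty$, and $x+d<T_{C+1}-v$. So
\[
1\ge\frac{\Lambda(x+d)}{\Lambda(x)}\ge\frac{\Lambda(T_{C+1}-v)}{\Lambda(T_C-v')}=\frac{C}{C+1}\cdot\frac{H_{C+1}(v)}{H_C(v')}\to1.
\]
Iteration and monotonicity extend this to all $d>0$. The tail rate is $0$.

\subsubsection*{Case 2: $H$ is not constant on $J$}
Pick $v_1<v_2$ in $J$ with $H(v_1)<H(v_2)$. For $r\in(H(v_1),H(v_2))$, define the nondecreasing function $G(r)=\sup\{v\in J:H(v)<r\}\in[v_1,v_2]$. For $t>0$, let $U(t)=\min\{x:\Lambda(x)\le1/t\}$, which exists by right-continuity. Then
\begin{equation}\label{eq:inv}
U(t)\le x\iff\Lambda(x)\le1/t.
\end{equation}
In particular, $H_C(v)\le r$ if and only if $v\le T_C-U(C/r)$.

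Let $r$ be a continuity point of $G$. For $v\in J$, we have $H(v)<r$ if $v<G(r)$, and $H(v)>r$ if $v>G(r)$. Since $J$ is dense near $G(r)$, it follows that $T_C-U(C/r)\to G(r)$. For $r'<r$ and large real $t$, the number $t/r$ lies between $\lfloor t\rfloor/r$ and $\lfloor t\rfloor/r'$. Letting $r'\uparrow r$ through continuity points, we obtain
\[
T_{\lfloor t\rfloor}-U(t/r)\to G(r)\qquad\text{as }t\to\infty.
\]

The function $G$ has at most countably many discontinuities. So for every $y$ near $1$, there is $r$ such that $r$ and $ry$ are both continuity points. Subtracting the two limits shows that
\[
\psi(y)=\lim_{t\to\infty}\bigl(U(ty)-U(t)\bigr)
\]
exists and is finite for $y$ near $1$. By telescoping, it exists for all $y>0$ and satisfies $\psi(yy')=\psi(y)+\psi(y')$. Since $\psi$ is nondecreasing, $\psi(y)=\sigma\log y$ for some $\sigma\ge0$.

Finally, let $x\to\infty$ and $t=1/\Lambda(x)$. By \eqref{eq:inv}, $U(t)\le x<U(ty)$ for every $y>1$, so $x-U(t)\to0$. Thus $U(ty)-x\to\sigma\log y$ for every $y>0$. Fix $d>0$ and use \eqref{eq:inv} again. If $\sigma\log y<d$, then eventually $\Lambda(x+d)\le\Lambda(x)/y$. If $\sigma\log y>d$, then eventually $\Lambda(x+d)>\Lambda(x)/y$. Hence $\Lambda(x+d)/\Lambda(x)\to e^{-d/\sigma}$, read as $0$ when $\sigma=0$. The tail rate is $1/\sigma$. \qed

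\subsection*{Proof of Proposition~\ref{prop:amp}}
Let $\Delta$ be the supremum in the statement. Lemma~\ref{lem:cutoffs} with $w=a$ gives $\Fb(P_c-a)\le s/(1-S)$ for all $c$, so $H(b)\le e^\Delta H(a)$. The function $y\mapsto1-\exp(-e^y)$ is $(1/e)$-Lipschitz, so $p_\mu(b)-p_\mu(a)\le\Delta/e$. Both $S$ and $p_\mu(v)$ lie between $p_\mu(a)$ and $p_\mu(b)$, which proves the bound.

For Pareto noise, $\Fb(x)=\Theta(x^{-k})$ and $-(\log\Lambda)'(x)\sim k/x$, so $\Delta=O(s^{1/k})$. A symmetric matching has $H(a)\le-\log(1-S)\le H(b)$, so its cutoff is $\Theta(C^{1/k})$. Then $\log(H(b)/H(a))=\Theta(C^{-1/k})$, and therefore $p_\mu(b)-p_\mu(a)=\Theta(C^{-1/k})$. \qed

\section{Proofs of Extended Results}\label{app:finite}
We run college-proposing deferred acceptance with descending cutoffs. All cutoffs start at $+\infty$. Student $i$ has received an offer from $c$ when $Y_{ic}\ge P_c$, and she holds her favorite offer. In a \emph{move}, we choose a college $c$ with a vacant seat and a level in $[-\infty,P_c)$. The college lowers its cutoff until it reaches its next highest score or that level, whichever comes first. A \emph{rule} makes these choices using only the \emph{history} of cutoffs and offers. All our rules finish after finitely many moves.

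Every student who has received an offer occupies one seat. So at most $K<n$ students have received offers, and no college runs out of students. When no vacancy remains, the result is the college-optimal stable matching, whatever the order of moves \citep{GS62,RS90}. Each final cutoff is the lowest score among that college's students, so the final cutoffs do not depend on the rule either. At any stage, write $H(v)=\sum_c\Lambda(P_c-v)$ for the current cutoffs.

The next lemma is a version of the construction of \citet{Sel83}.

\begin{lemma}\label{lem:clock}
Fix a rule. The history can be constructed, with its correct law, together with independent mean-one exponential variables $E_1,\dots,E_n$ such that the following holds almost surely. After every move, student $i$ has received an offer if and only if $E_i\le H(v_i)$.
\end{lemma}

\begin{proof}
A move by $c$ reveals at most one score. About the other unrevealed scores at $c$, it reveals only that they lie below the new cutoff. By induction, the unrevealed scores are independent given the history, and for $y\le P_c$,
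\begin{equation}\label{eq:cond}
\Pr[Y_{ic}<y\mid\text{history}]=\frac{F(y-v_i)}{F(P_c-v_i)}=\exp\bigl(-[\Lambda(y-v_i)-\Lambda(P_c-v_i)]\bigr).
\end{equation}
So the law of the history is unchanged if, at each move, we replace the moving college's unrevealed scores by any variables that are independent with laws \eqref{eq:cond} given the history.

We choose these variables to maintain two properties. The first is the equivalence in the lemma. The second is that, given the history, the residuals $E_i-H(v_i)$ of the students with no offer are independent mean-one exponentials. Both hold initially, when $H=0$.

Consider a move by $c$. For a student who has received an offer, but not from $c$, draw from \eqref{eq:cond} with fresh randomness. For a student $i$ with no offer, let her draw be the largest $y$ such that
\[
\Lambda(y-v_i)-\Lambda(P_c-v_i)\ge E_i-H(v_i).
\]
It exists because $\Lambda$ is a continuous nonincreasing map into $[0,\infty]$, with limits $\infty$ at $-\infty$ and $0$ at $+\infty$. Her draw is below a given $y$ exactly when this inequality fails at $y$. By the second property, the draws are independent with laws \eqref{eq:cond}.

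Let $H'$ be the function after the move. If $i$ receives her first offer, then $E_i\le H'(v_i)$, and this persists because $H$ only increases. If she still has no offer, the move reveals only that her draw is below the new cutoff, that is, $E_i>H'(v_i)$. By memorylessness, the remaining residuals are again independent mean-one exponentials. Both properties are preserved.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:finrate}}
Fix a student $i\le K$, and choose $x$ with $\Fb(x)=1/N$. Use a rule that first makes moves with level $v_i+x$, for as long as some college with a vacancy has its cutoff above that level. Consider the end of this phase, and apply Lemma~\ref{lem:clock}.

All cutoffs are at least $v_i+x$. Put $\phi_j=2^{-\lfloor(v_i-v_j)/d\rfloor}$ for $j>i$. By \eqref{eq:halve}, $H(v_j)\le\phi_jH(v_i)$, and clearly $\sum_{j>i}\phi_j\le2W(d)$. Every college with a vacancy has cutoff exactly $v_i+x$, and so contributes $\Lambda(x)\ge1/N$ to $H(v_i)$. Hence at most $NqH(v_i)$ seats are vacant.

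If $i$ ends up unmatched, she has no offer now, so $H(v_i)<E_i$. Each of the $K$ seats is vacant, or held by one of the $i-1$ earlier students, or held by some $j>i$ with $E_j\le H(v_j)$. Therefore
\[
K-i+1\le NqE_i+\#\{j>i:E_j\le\phi_jE_i\}.
\]
Given $E_i$, the count on the right is a sum of independent indicators with means $1-e^{-\phi_jE_i}$. It is thus stochastically dominated by a Poisson variable with mean $2W(d)E_i$.

Let $E$ be a mean-one exponential. Let $Z$ be $NqE$ plus a variable that, given $E$, is Poisson with mean $2W(d)E$. We have shown that $\Pr[i\text{ is unmatched}]\le\Pr[Z\ge K-i+1]$. The law of $Z$ does not depend on $i$, so
\[
\EE[\Mis]\le\sum_{r\ge1}\Pr[Z\ge r]\le\EE[Z]=Nq+2W(d).\tag*{\qed}
\]

\subsection*{Proof of Theorem~\ref{thm:finlimit}}
Apply Lemma~\ref{lem:clock} with any rule, and let $H$ refer to the final cutoffs. Since $i$ is matched if and only if $E_i\le H(v_i)$, it suffices to show that $H(v_i)\to-\log(1-p_\lambda(v))\in[0,\infty]$ in probability. We use the following law of large numbers. If $g:\RR\to[0,\infty]$ is a fixed function with finitely many discontinuities, then weak convergence and Chebyshev's inequality give
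\begin{equation}\label{eq:lln}
\frac1n\#\{j:E_j\le g(v_j)\}\to\int(1-e^{-g})\,d\eta\qquad\text{in probability}.
\end{equation}

\subsubsection*{Case 1: $\lambda=\infty$}
The empirical distribution functions converge uniformly, because $\eta$ has no atoms. So $W(d)/n\to Q(d)$ for each $d>0$. Since $\omega(N)\to0$ and $q/n\to0$, Theorem~\ref{thm:finrate} gives $\EE[\Mis]/n\to0$.

Let $v<v_S$, and choose $v<a<b<v_S$ with $\eta((a,b))>0$. For large $n$, all students with values in $(a,b)$ have index above $K$. If $H(a)>\epsilon$, then each of them with $E_j\le\epsilon$ is matched. By \eqref{eq:lln}, with probability tending to $1$, such students make up at least a fixed positive fraction of the market. But the number of matched students with index above $K$ equals $\Mis$. Hence $\Pr[H(a)>\epsilon]\to0$ for every $\epsilon>0$, and $H(v_i)\le H(a)$ for large $n$.

For $v>v_S$, choose $v_S<a<b<v$ with $\eta((a,b))>0$. If $H(b)<B$, then every student with value in $(a,b)$ and $E_j>B$ is unmatched, and for large $n$ has index at most $K$. The same argument gives $\Pr[H(b)<B]\to0$ for every $B$, and $H(v_i)\ge H(b)$ for large $n$.

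\subsubsection*{Case 2: $\lambda<\infty$}
We first show that $\min_cP_c\to\infty$ in probability. Fix $B\in\RR$, and choose $w$ with $\eta((w,\infty))>S$. For some $\delta>0$ and all large $n$, at least $K+\delta n$ students have value above $w$.

Fix a college $c$. Final cutoffs do not depend on the rule, so we may let $c$ wait until all other colleges are full. At that point, at least $\delta n$ students above $w$ have no offer, and this set is independent of the scores at $c$. Each of them independently has a score above $B$ at $c$ with probability at least $\rho=\Fb(B-w)>0$. If finally $P_c\le B$, all those with such a score receive offers. But only $q_c\le q=o(n)$ further students ever receive one. By the Chernoff bound, for large $n$,
\[
\Pr[P_c\le B]\le\Pr[\mathrm{Bin}(\lceil\delta n\rceil,\rho)\le q]\le e^{-\rho\delta n/8}.
\]
A union bound over the at most $n$ colleges proves the claim. By \eqref{eq:ratio}, it follows that for every $R$,
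\begin{equation}\label{eq:shape}
\sup_{|u|\le R}\Bigl|\frac{H(u)}{H(0)e^{\lambda u}}-1\Bigr|\to0\qquad\text{in probability}.
\end{equation}

It remains to identify $H(0)$. Fix $\epsilon\in(0,1/2)$. Let $g_\pm(u)=(1\pm\epsilon)A_\lambda e^{\lambda u}$ for $|u|\le R$, and let $g_+=0$ and $g_-=\infty$ elsewhere. For $R$ large,
\[
\int(1-e^{-g_-})\,d\eta<S<\int(1-e^{-g_+})\,d\eta.
\]
Exactly $K=(S+o(1))n$ students satisfy $E_j\le H(v_j)$. So by \eqref{eq:lln}, the events that $H\ge g_+$ everywhere and that $H\le g_-$ everywhere both have vanishing probability. Together with \eqref{eq:shape}, this gives $|H(0)/A_\lambda-1|\le2\epsilon$ with probability tending to $1$. Hence $H(0)\to A_\lambda$, and \eqref{eq:shape} yields $H(v_i)\to A_\lambda e^{\lambda v}$ in probability. \qed

\end{document}
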